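# A short proof of higher boundary regularity at points of vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Zhang proved that a solution of the Dirichlet problem for the Poisson equation is $C^{k+l,\alpha}$ at a boundary point if its derivatives up to order $k$ vanish there and the boundary is $C^{l,\alpha}$ at that point. We give a short, self-contained proof of this theorem with the full estimate. It consists of one Poisson integral, one telescoping sum and one finite induction. It uses no compactness argument and no earlier boundary regularity theorem.

## 1. Introduction

Write $x=(x',x_n)\in\mathbb R^n$. Let $\Omega$ be open with $0\in\partial\Omega$, and put $\Omega_r=\Omega\cap B_r$ and $\Gamma_r=\partial\Omega\cap B_r$. For a polynomial $S$, let $\|S\|=\sum_\sigma|D^\sigma S(0)|$, and let $\Pi_jS$ be its part of degree at most $j$. Let $\operatorname{ord}S$ be the lowest degree occurring in $S$, with $\operatorname{ord}0=\infty$.

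The following is the main theorem of Lian and Zhang [9], with their pointwise Hölder conditions written out.

**Theorem.** *Let $k,l\ge1$ be integers and $0<\alpha<1$. Put $m=k+l$ and $\gamma=m+\alpha$. Let $u\in C(\overline\Omega\cap B_1)$ be a bounded viscosity solution of*
$$\Delta u=f\ \text{ in }\Omega_1,\qquad u=g\ \text{ on }\Gamma_1.$$
*Assume the following.*

**(H1)** *$\partial\Omega\in C^{l,\alpha}(0)$. That is, for some $K\ge0$ and some polynomial $p(x')$ of degree at most $l$ with $p(0)=0$ and $Dp(0)=0$,*
$$B_1\cap\{x_n>p(x')+K|x'|^{l+\alpha}\}\subset\Omega_1\subset\{x_n\ge p(x')-K|x'|^{l+\alpha}\}.$$

**(H2)** *$f\in C^{m-2,\alpha}(0)$ and $g\in C^{m,\alpha}(0)$. That is, for polynomials $P_f$ and $P_g$ of degrees at most $m-2$ and $m$,*
$$|f-P_f|\le K_f|x|^{\gamma-2}\ \text{ in }\Omega_1,\qquad |g-P_g|\le K_g|x|^{\gamma}\ \text{ on }\Gamma_1.$$

**(H3)** *$u=O(|x|^{k+\alpha})$ as $x\to0$, and $D^iP_g(0)=0$ for $1\le i\le k$.*

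*Put $M=\|u\|_{L^\infty(\Omega_1)}+\|P_f\|+K_f+\|P_g\|+K_g$. Then $u\in C^{m,\alpha}(0)$. More precisely, there is a polynomial $P$ of degree at most $m$ such that*
$$|u-P|\le CM|x|^{m+\alpha}\ \text{ in }\Omega_1,\qquad \|P\|\le CM,\tag{1}$$
$$\Delta P=P_f,\qquad \Pi_m\big[P(x',p(x'))\big]=\Pi_m\big[P_g(x',p(x'))\big].\tag{2}$$
*The constant $C$ depends only on $n,k,l,\alpha$ and $L:=K+\|p\|$.*

The boundary need not be a graph, and $C$ does not depend on the constant implicit in (H3).

### Previous work

The case $k=l=1$ is in [8]. The general case is proved in [9, Section 2], and this is the simplest proof I know in the literature. It has four layers:

1. The case $k=l=1$ and a boundary equicontinuity lemma are imported from [8].
2. An improvement lemma is proved by contradiction and compactness, using the estimate of the previous order.
3. After a reduction to small data, that lemma is iterated over all scales. Together with layer 2, this is the step of an induction on $k$, which gives the case $l=1$.
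4. A further induction gives all $l$.

The extension to fully nonlinear parabolic equations [10] also uses compactness. Two related results need a boundary that is a regular graph in a whole neighbourhood. These are the higher order boundary Harnack inequality of De Silva and Savin [2], and the leading-order expansion of harmonic functions in Dini domains of Kenig and Zhao [6].

### What is new

The contribution is the proof. One step replaces all four layers: it improves an approximation of $u$ with error $O(|x|^s)$ to one with error $O(|x|^t)$, where $t\le s+\alpha$. We start at $s=0$, where we only need $u$ to be bounded, so there is no base regularity theorem to prove.

The step rests on an explicit estimate. In a domain that is flat up to $\delta$, a bounded solution with data of size $\delta$ lies within $C\delta$ of the Poisson integral of its own odd reflection (Lemma 1). This holds for every $\delta>0$, so no reduction to small data is needed. Each scale is treated independently of the others, and the results are summed (Lemma 2).

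Several ingredients are classical. Summing differences of harmonic approximations on dyadic balls follows X.-J. Wang's proof of the Schauder estimates [11]. Raising a vanishing exponent in finitely many steps is familiar from the interior theory [1, 5, 7]. A qualitative approximation by odd harmonic functions, proved by compactness, appears in [4, Lemma 5.1]. The form $P_g+(x_n-p)Q$ of the approximating polynomials comes from [9]; see also [2].

The argument uses the linearity of the Laplacian. It does not address the separate oblique derivative theorems of [9].

### Tools

We use two textbook facts about harmonic functions in a ball [3, Chapter 2].

* The Poisson integral of bounded Borel data is harmonic, and it attains the data at each of their points of continuity.
* If $w$ is harmonic in $B_r$, then $|D^\sigma w|\le C(n,\sigma)\,r^{-|\sigma|}\sup_{B_r}|w|$ in $B_{r/2}$.

Inequalities such as $|\Delta v|\le\delta$ are meant in the viscosity sense, with $C^2$ test functions. The equation is used only through $|\Delta(u)-P_f|\le K_f|x|^{\gamma-2}$, so $f$ need not be continuous. We need only the following form of comparison.

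> Let $V$ be bounded and open, $v,\psi\in C(\overline V)$ and $\psi\in C^2(V)$. If $|\Delta v|\le\delta$ and $\Delta\psi<-\delta$ in $V$, and $|v|\le\psi$ on $\partial V$, then $|v|\le\psi$ in $V$.

Indeed, at an interior maximum of $\pm v-\psi$, the definition of the viscosity inequalities would give $\Delta\psi\ge-\delta$.

Throughout, *odd* means odd in $x_n$.

## 2. Approximation by odd harmonic functions

**Lemma 1.** *Let $\delta>0$, and let $U\subset B_1$ be open with*
$$B_1\cap\{x_n>\delta\}\subset U\subset\{x_n\ge-\delta\}.$$
*Let $v\in C(\overline U)$ satisfy $|v|\le1$ and $|\Delta v|\le\delta$ in $U$, and $|v|\le\delta$ on $\partial U\cap B_1$. Set $v=0$ outside $\overline U$. Then there is an odd harmonic function $h$ in $B_{1/2}$ with*
$$|v-h|\le C(n)\,\delta\quad\text{in }B_{1/2}\cap\{x_n\ge-\delta\}.$$

*Proof.* If $\delta\ge1$, take $h=0$. Otherwise $\tau=x_n+\delta$ lies in $[0,2]$ on $\overline U$. For $z\in\overline U\cap\overline B_{1/2}$, put
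$$\psi(x)=\delta+4|x-z|^2+(4n+1)\,\tau(2-\tau).$$
Then $\Delta\psi=-2<-\delta$. Also $\psi\ge\delta$ on $\overline U$, and $\psi\ge1$ on $\overline U\cap\partial B_1$. Comparison gives $|v(z)|\le\psi(z)$. Hence
$$|v|\le C(|x_n|+\delta)\quad\text{in }\overline B_{1/2}.\tag{3}$$

Let $\mathcal K$ be the Poisson kernel of $B_{1/2}$, write $y^*=(y',-y_n)$, and define
$$h(x)=\int_{\partial B_{1/2}\cap\{y_n>0\}}\big(\mathcal K(x,y)-\mathcal K(x,y^*)\big)\,v(y)\,dS(y).$$
This is the Poisson integral of odd data, so it is harmonic and odd. For $x_n\ge0$ the kernel in parentheses is nonnegative, because $|x-y|\le|x-y^*|$. Its integral is at most $1$, and its integral against $y_n$ equals $x_n$. Thus (3) and oddness give $|h|\le C(|x_n|+\delta)$ in $B_{1/2}$. In particular,
$$|v-h|\le C_1\delta\quad\text{in }B_{1/2}\cap\{|x_n|\le2\delta\}.$$

It remains to treat the cap $V=B_{1/2}\cap\{x_n>2\delta\}$. Its closure lies in $U$, where $v$ is continuous. So $h$ extends continuously to $\overline V$ and equals $v$ on the spherical part of $\partial V$. On the flat part, $|v-h|\le C_1\delta$. Comparing $v-h$ with $\delta(C_1+1-|x|^2)$ in $V$ finishes the proof. ∎

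Since $|p(x')|\le\|p\||x|^2$ in $B_1$, hypothesis (H1) implies
$$B_1\cap\{x_n>L|x|^{1+\alpha}\}\subset\Omega_1\subset\{x_n\ge-L|x|^{1+\alpha}\}.\tag{4}$$

**Lemma 2.** *Assume (4). Let $0\le s<t\le s+\alpha$ with $t\notin\mathbb Z$. Suppose that $v\in C(\overline\Omega\cap B_1)$ satisfies, for all $0<r\le1$,*
$$|v|\le r^s\ \text{ and }\ |\Delta v|\le r^{t-2}\ \text{ in }\Omega_r,\qquad |v|\le r^t\ \text{ on }\Gamma_r.$$
*Then there is an odd harmonic polynomial $H$ of degree less than $t$ such that $\|H\|\le C$ and $|v-H|\le C|x|^t$ in $\Omega_1$. Here $C=C(n,t,L)$.*

*Proof.* Set $v=0$ outside $\overline\Omega$, and let $r_i=2^{-i}$. For $i\ge2$, put $r=2r_i$ and apply Lemma 1 to $r^{-s}v(rx)$ on $U=r^{-1}\Omega_r$, with
$$\delta=(1+L)r^{t-s}\ge Lr^\alpha.$$
Scaling back gives odd harmonic functions $h_i$ in $B_{r_i}$ with
$$|v-h_i|\le Cr_i^t\quad\text{in }B_{r_i}\cap\big(\Omega\cup\{x_n\ge0\}\big).\tag{5}$$
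This also holds for $i=0,1$ with $h_0=h_1=0$.

For $i\ge1$, let $w_i=h_i-h_{i-1}$. By (5), $|w_i|\le Cr_i^t$ in the upper half of $B_{r_i}$, and hence in all of $B_{r_i}$ by oddness. Let $j=\lfloor t\rfloor$, and let $T_i$ be the Taylor polynomial of $w_i$ of degree $j$ at $0$. It is odd and harmonic. The derivative estimates and Taylor's formula give $\|T_i\|\le Cr_i^{t-j}$ and
$$|w_i-T_i|\le Cr_i^{t-j-1}|x|^{j+1}\ \text{ if }|x|<r_i,\qquad |T_i|\le Cr_i^{t-j}|x|^j\ \text{ if }|x|\ge r_i.$$
(For $r_i/2\le|x|<r_i$, the first bound follows from $|w_i|+|T_i|\le Cr_i^t$.)

Since $t>j$, the series $H=\sum_{i\ge1}T_i$ converges and $\|H\|\le C$. Given $x\in\Omega_1$, choose $N\ge0$ with $r_{N+1}\le|x|<r_N$. At $x$ we have
$$v-H=(v-h_N)+\sum_{1\le i\le N}(w_i-T_i)-\sum_{i>N}T_i.$$
Because $j<t<j+1$, summing the geometric series gives
$$|v-H|\le C\Big(r_N^t+|x|^{j+1}\sum_{1\le i\le N}r_i^{t-j-1}+|x|^j\sum_{i>N}r_i^{t-j}\Big)\le C|x|^t.\qquad∎$$

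## 3. Proof of the theorem

We use three elementary facts about polynomials.

**(a)** If $\operatorname{ord}S\ge s$, then $|S|\le\|S\||x|^s$ for $0<|x|<1$.

**(b)** If $S=O(|x|^s)$ as $x\to0$ in $\Omega$, then $\operatorname{ord}S\ge s$. If $S=o(|x|^k)$ there, then $\operatorname{ord}S\ge k+1$.

Indeed, by (4), $\Omega$ contains an initial segment of every ray from $0$ into $\{x_n>0\}$. If $S\ne0$, its lowest homogeneous part is nonzero on one of these rays.

**(c)** The linear map $R\mapsto\Delta(x_n^2R)$ is a bijection on the homogeneous polynomials of each degree.

Indeed, if $a(x')x_n^i$ is the term of $R\neq0$ with the lowest power of $x_n$, then the coefficient of $x_n^i$ in $\Delta(x_n^2R)$ is $(i+1)(i+2)a\ne0$. So the map is injective, hence bijective.

The case $M=0$ is trivial, so by linearity we may assume $M=1$. From now on, $C$ denotes constants depending only on $n,k,l,\alpha,L$ and the exponents $s,t$ below. Call a polynomial *controlled* if its degree and norm are bounded by such a constant.

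Put $d=x_n-p(x')$, so that $\operatorname{ord}d=1$. By (H1) and (4),
$$|d|\le K|x|^{l+\alpha}\quad\text{and}\quad|x_n|\le L|x|^{1+\alpha}\qquad\text{on }\Gamma_1.\tag{6}$$
Since $P_g(0)=g(0)=u(0)=0$, hypothesis (H3) gives
$$u-P_g=o(|x|^k)\quad\text{as }x\to0\text{ in }\Omega.\tag{7}$$

For $0\le s\le\gamma$, consider the following statement.

> **A($s$).** There is a controlled polynomial $Q$ such that $W=P_g+dQ$ satisfies
> $$|u-W|\le C|x|^s\ \text{ in }\Omega_1,\qquad\operatorname{ord}(P_f-\Delta W)\ge s-2.$$

A($0$) holds with $Q=0$.

**Claim.** *If $0\le s<t\le\min(s+\alpha,\gamma)$ and $t\notin\mathbb Z$, then* A($s$) *implies* A($t$).

*Step 1: the error is already smaller on the boundary.* By (7) and A($s$),
$$dQ=(u-P_g)-(u-W)=o(|x|^k)+O(|x|^s)\quad\text{in }\Omega.$$
This is $O(|x|^s)$ if $s\le k$, and $o(|x|^k)$ if $s>k$. By (b), $\operatorname{ord}Q\ge\min(s-1,k)$. Now (H2), (6) and (a) give
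$$|u-W|\le|g-P_g|+|d||Q|\le|x|^\gamma+C|x|^{l+\alpha+\min(s-1,k)}\le C|x|^t\quad\text{on }\Gamma_1.\tag{8}$$
The last inequality holds because $l+\alpha+s-1\ge s+\alpha\ge t$ and $l+\alpha+k\ge\gamma\ge t$. We used (7) only to show that certain coefficients of $Q$ vanish, so the constant implicit in (H3) does not enter $C$.

*Step 2: apply Lemma 2.* By (c), there is a controlled polynomial $R$ with
$$\Delta(x_n^2R)=P_f-\Delta W,\qquad\operatorname{ord}R\ge s-2.$$
By (a) and (6), $|x_n^2R|\le C|x|^s$ in $\Omega_1$ and $|x_n^2R|\le C|x|^{s+2\alpha}$ on $\Gamma_1$.

The function $v=u-W-x_n^2R$ solves $\Delta v=f-P_f$. By A($s$), (H2) and (8), for $0<r\le1$,
$$|v|\le Cr^s\ \text{ and }\ |\Delta v|\le r^{\gamma-2}\le r^{t-2}\ \text{ in }\Omega_r,\qquad|v|\le Cr^t\ \text{ on }\Gamma_r.$$
Lemma 2, applied to $v/C$, gives a controlled odd harmonic polynomial $H$ with $|v-H|\le C|x|^t$ in $\Omega_1$. Since $H$ is odd, we can write $x_n^2R+H=x_nq$ with $q$ a controlled polynomial. Then
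$$|u-W-x_nq|\le C|x|^t\ \text{ in }\Omega_1,\qquad\Delta(W+x_nq)=P_f.\tag{9}$$

*Step 3: replace $x_n$ by $d$.* By (9) and A($s$), $x_nq=O(|x|^s)$ in $\Omega$. So $\operatorname{ord}q\ge s-1$ by (b). Since $\operatorname{ord}p\ge2$, it follows that $\operatorname{ord}(pq)\ge s+1>t$. Put
$$\widetilde W=P_g+d\,(Q+q)=W+x_nq-pq.$$
By (9) and (a), $|u-\widetilde W|\le C|x|^t$ in $\Omega_1$. Moreover, $P_f-\Delta\widetilde W=\Delta(pq)$ has order at least $t-2$. This proves A($t$), and hence the claim.

*Conclusion.* Fix exponents $0=s_0<s_1<\dots<s_J=\gamma$, depending only on $m$ and $\alpha$, with gaps at most $\alpha$ and with $s_1,\dots,s_J\notin\mathbb Z$. Applying the claim $J$ times gives A($\gamma$). Let $W=P_g+dQ$ be the resulting polynomial, and put $P=\Pi_mW$.

The polynomials $P$ and $W-P$ are controlled, and $\operatorname{ord}(W-P)\ge m+1$. So (1) follows from A($\gamma$) and (a).

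Since $\operatorname{ord}(P_f-\Delta W)\ge\gamma-2>m-2$, we have $\Delta P=\Pi_{m-2}\Delta W=P_f$.

Finally, $W(x',p(x'))=P_g(x',p(x'))$, and $(W-P)(x',p(x'))$ has order at least $m+1$. This gives the second identity in (2). ∎

## 4. What else the proof gives

1. Hypothesis (H3) can be weakened to (7), since it was used only to obtain (7).

2. The assumption $k\ge1$ was used only to ensure $m\ge2$. For $k=0$, condition (7) follows from the continuity of $u$. So the same proof gives the pointwise boundary $C^{l,\alpha}$ estimate for every $l\ge2$, with no vanishing assumption. In [9] this is deduced separately.

3. The exponent $\gamma$ in (H2) may be any non-integer in $(2,k+l+\alpha]$, with $m=\lfloor\gamma\rfloor$. The proof is unchanged and gives $|u-P|\le CM|x|^\gamma$. A variant of this kind is stated in a remark in [9, Section 2] and used there for the obstacle problem.
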